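\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Az}{\mathbb A}
\newcommand{\Kz}{\mathbb K}
\newcommand{\Lz}{\mathbb L}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[Frobenius elements from convergent powers]{Recovering the reciprocity map of a global field\\[1mm] from convergent powers}
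\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cornelissen, Li, Marcolli and Smit showed that the dynamical systems attached by class field theory to two global fields are orbit equivalent exactly when there is a reciprocity isomorphism between the fields. We give a short proof, based on the fact that a Galois element $\alpha$ is a Frobenius element at $\mfp$ exactly when the powers of $\alpha\mfp$ converge.
\end{abstract}

\maketitle

\section{Introduction}

Class field theory attaches to a global field $\Kz$ a compact monoid $X_{\Kz}$, whose group of units is the abelianized Galois group $\Gab_{\Kz}$. It contains the monoid $I_{\Kz}$ of integral ideals, which therefore acts on it by multiplication. Cornelissen, Li, Marcolli and Smit (\cite{CLMS}, Theorem 3.1) proved that orbit equivalence, conjugacy and isomorphism of two such systems all amount to one arithmetical condition, the existence of a \emph{reciprocity isomorphism}. This paper contains a simpler proof of their result, which is restated as Theorem \ref{THM}. Number fields and function fields are treated together.

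\medskip

The proof rests on two observations, one for each direction between dynamics and arithmetic. Let $F_{\mfp}\subseteq\Gab_{\Kz}$ be the image, under the reciprocity map, of the set of uniformizers at a prime $\mfp$. This is the set of Frobenius elements at $\mfp$, a coset of the inertia group, and a reciprocity isomorphism is nothing but an isomorphism of abelianized Galois groups that matches up these cosets. The first observation is the formula
\[
F_{\mfp}=\{\alpha\in X_{\Kz}^* : \text{the sequence }(\alpha\mfp)^n\text{ converges}\},
\]
whose right hand side mentions only the topological monoid and its element $\mfp$. For $\Kz=\Qz$, where $X_{\Qz}=\widehat{\Zz}$, it can be seen directly: the powers of $\alpha p$ always tend to $0$ in $\Zz_p$, and for $\ell\neq p$ they converge in $\Zz_\ell$ only if $\alpha_\ell\, p=1$. The second observation is that $X_{\Kz}$ is a quotient of the product of $\Gab_{\Kz}$ with one copy of $\{0,1,\dots,\infty\}$ for each prime, by a relation that mentions only inertia groups.

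The argument differs from that of \cite{CLMS}, the only earlier proof known to us, as follows.
\begin{itemize}
\item In \cite{CLMS}, \S 7, a chain of four lemmas follows idempotents, inertia groups, uniformizers and their Artin symbols through an isomorphism. The displayed formula replaces the whole chain.
\item In \cite{CLMS}, \S 8, the isomorphism of monoids is defined on a dense subset, extended along sequences, and then proved continuous by a second argument with subsequences. Here it is a product map that descends to a quotient, and there is nothing to extend.
\item The density of $I_{\Kz}$ in $X_{\Kz}$ is obtained in \cite{CLMS}, \S 4, from Chebotarev's theorem and two successive limits. We check it on a basic open set, using weak approximation.
\item We go from an orbit equivalence to an isomorphism of monoids in one step, by counting divisors.
\end{itemize}

\medskip

A few words on related work and on the origin of the ideas are in order. The system goes back to Bost and Connes \cite{BC} for $\Qz$, to \cite{HP} and \cite{LLN} for number fields, and to \cite{NR} for function fields. For number fields, Yalkinoglu \cite{Yal} showed that $X_{\Kz}$ is the Deligne--Ribet monoid. From \cite{CLMS} we keep the plan of normalizing an orbit equivalence at $1$ and then using divisibility and density, so that Section \ref{OE} is a condensed form of \S\S 5--6 there. That the inertia group is the stabilizer of an idempotent, which is the last step of Lemma \ref{powers}, also appears there (proof of Lemma 7.5). The use of the exponents $n!$ is a standard device for profinite semigroups, and the approximation argument in Lemma \ref{dense} is a classical one in class field theory.

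The closest precedent for the second observation is due to Kubota and Takeishi (\cite{KT}, \S 2.2). For number fields, they map $X_{\Kz}$ to the space of valuation vectors and describe the fibres as quotients of $\Gab_{\Kz}$. They then construct conjugacies by gluing strata and taking a projective limit. Lemma \ref{quotient} parametrizes all these fibres at once, which makes both steps unnecessary. The passage from a reciprocity isomorphism to an isomorphism of fields is a separate theorem \cite{CLMSS}; for a recent version for number fields with restricted ramification, see Zheng (\cite{Zheng}, Theorem B).

\section{Preliminaries}

We follow the notation of \cite{CLMS}, and omit the index $\Kz$ whenever only one field is involved. The group of units of a ring or monoid $R$ is written $R^*$.

A \emph{prime} of a global field $\Kz$ is a non-archimedean place; in a function field, every place counts. Let $\cP$ be the set of primes and $I$ the free commutative monoid on $\cP$, that is, the monoid of non-zero integral ideals or of effective divisors. We write $v_{\mfp}(\mfm)$ for the exponent of $\mfp$ in $\mfm\in I$. The primes are the irreducible elements of $I$, so a monoid isomorphism $I_{\Kz}\cong I_{\Lz}$ restricts to a bijection $\cP_{\Kz}\cong\cP_{\Lz}$.

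The completion $\Kz_{\mfp}$ has ring of integers $\cO_{\mfp}$ and normalized valuation $v_{\mfp}$, with $v_{\mfp}(0)=\infty$. Put $\hO=\prod_{\mfp}\cO_{\mfp}$. We regard $\Kz_{\mfp}^*$ as a subgroup of the finite ideles $\Az_f^*$, and $\Az_f^*$ as a subgroup of the ideles $\Az^*$, by setting the missing components equal to $1$. Both $\hO$ and $\Az_f^*$ induce the product topology on $\hO^*$. A \emph{split} is a homomorphism
\[
s\colon I\to\Az_f^*\cap\hO,\qquad s(\mfm)=\prod_{\mfp}\pi_{\mfp}^{v_{\mfp}(\mfm)},
\]
given by the choice of a uniformizer $\pi_{\mfp}\in\Kz_{\mfp}^*$ for each $\mfp$.

Let $\Gab$ be the profinite Galois group of a maximal abelian extension of $\Kz$, with identity $e$, and let $\rec\colon\Az_f^*\to\Gab$ be the restriction of the Artin map. The proof of the main theorem uses two facts from number theory (\cite{CF}, Chapters VII and II, respectively):
\begin{enumerate}
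\item[(R)] The Artin map $\Az^*\to\Gab$ is a continuous homomorphism with dense image, and it is trivial on $\Kz^*$.
\item[(W)] For every finite set $\Sigma$ of places, $\Kz^*$ is dense in $\prod_{v\in\Sigma}\Kz_v^*$.
\end{enumerate}

\begin{definition}
Let $u\in\hO^*$ act on the monoid $\Gab\times\hO$ by multiplication with $(\rec(u)^{-1},u)$. The orbit space is a commutative monoid $X$. Writing $[\alpha,\eta]$ for the orbit of $(\alpha,\eta)$, we thus have
\[
[\alpha,u\eta]=[\alpha\,\rec(u),\eta]\qquad(u\in\hO^*).
\]
We identify $\mfm\in I$ with $[\rec(a)^{-1},a]\in X$, where $a$ is any finite idele with the same valuations as $\mfm$, for instance $a=s(\mfm)$. The choice of $a$ does not matter. Distinct ideals give distinct elements, since the valuations $v_{\mfp}(\eta_{\mfp})$ depend only on $[\alpha,\eta]$. Multiplication by the submonoid $I$ defines the \emph{dynamical system} $I\acts X$.
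\end{definition}

\begin{proposition}\label{basic}
$X$ is a compact Hausdorff topological monoid, and $\alpha\mapsto[\alpha,1]$ identifies the topological group $\Gab$ with $X^*$.
\end{proposition}

\begin{proof}
The quotient of a compact Hausdorff space by a continuous action of a compact group is compact Hausdorff. The projection is open, so multiplication remains continuous. If $[\alpha,\eta]$ is invertible, all valuations of $\eta$ vanish, and $[\alpha,\eta]=[\alpha\,\rec(\eta),1]$. Hence the continuous injective homomorphism $\alpha\mapsto[\alpha,1]$ has image $X^*$, and by compactness it is a homeomorphism onto it.
\end{proof}

\section{The main theorem}

\begin{theorem}[Cornelissen--Li--Marcolli--Smit]\label{THM}
For global fields $\Kz$ and $\Lz$, each of the following four conditions implies the others.
\begin{enumerate}
\item[(i)] \emph{Orbit equivalence:} some homeomorphism $\Phi\colon X_{\Kz}\to X_{\Lz}$ satisfies $\Phi(I_{\Kz}\cdot x)=I_{\Lz}\cdot\Phi(x)$ for all $x\in X_{\Kz}$.
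\item[(ii)] \emph{Conjugacy:} some homeomorphism $\Phi\colon X_{\Kz}\to X_{\Lz}$ and some monoid isomorphism $\varphi\colon I_{\Kz}\to I_{\Lz}$ satisfy $\Phi(\mfm\cdot x)=\varphi(\mfm)\cdot\Phi(x)$ for all $\mfm\in I_{\Kz}$, $x\in X_{\Kz}$.
\item[(iii)] \emph{Isomorphism:} some isomorphism of topological monoids $\Phi\colon X_{\Kz}\to X_{\Lz}$ maps $I_{\Kz}$ onto $I_{\Lz}$.
\item[(iv)] \emph{Reciprocity isomorphism:} for some monoid isomorphism $\varphi\colon I_{\Kz}\to I_{\Lz}$, some isomorphism of topological groups $\psi\colon\Gab_{\Kz}\to\Gab_{\Lz}$ and some splits $s_{\Kz}$, $s_{\Lz}$, one has
\begin{align}
\psi(\rec_{\Kz}(\cO_{\mfp}^*))&=\rec_{\Lz}(\cO_{\varphi(\mfp)}^*)&&(\mfp\in\cP_{\Kz}),\label{inertia}\\
\psi(\rec_{\Kz}(s_{\Kz}(\mfm)))&=\rec_{\Lz}(s_{\Lz}(\varphi(\mfm)))&&(\mfm\in I_{\Kz}).\label{frob}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{CLMSS}, Theorem 3.1, condition (iv) holds if and only if $\Kz\cong\Lz$. That result is quoted in \cite{CLMS}, Remark 3.2; we neither use it nor reprove it.
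\end{remark}

\begin{remark}
One may also require the equivalences in (i)--(iii) to preserve norms of ideals (\cite{CLMS}, Remark 3.3). Section \ref{norms}, which the proof of the theorem does not need, shows that they always do.
\end{remark}

The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are immediate, taking for $\varphi$ the restriction of $\Phi$. Proposition \ref{i-iii} gives (i) $\Rightarrow$ (iii), Proposition \ref{iii-iv} gives (iii) $\Rightarrow$ (iv), and Proposition \ref{iv-iii} gives (iv) $\Rightarrow$ (iii).

\section{The ideals form a dense orbit}

\begin{lemma}\label{dense}
The pairs $(\rec(a)^{-1},a)$ with $a\in\Az_f^*\cap\hO$ are dense in $\Gab\times\hO$. In particular, $I$ is dense in $X$.
\end{lemma}

\begin{proof}
Consider a non-empty basic open set $\alpha H\times V$, where $H\subseteq\Gab$ is an open subgroup and $V\subseteq\hO$ is defined by open conditions at the primes of a finite set $S$. As $0$ is not isolated in any $\cO_{\mfp}$, the set $V$ contains a finite idele $a$.

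Let $B$ be the group of finite ideles with component $1$ at all primes of $S$. By (W), applied to $S$ together with the archimedean places, $\Kz^*B$ is dense in $\Az^*$. So by (R), $B$ maps onto the finite group $\Gab/H$. The image of $B\cap\hO$ is a submonoid of this finite group, hence a subgroup, and it is the whole group because $B\cap\hO$ generates $B$. Thus some $b\in B\cap\hO$ has $\rec(ab)^{-1}\in\alpha H$, and $ab$ still lies in $V$.
\end{proof}

\section{From orbit equivalence to isomorphism}\label{OE}

\begin{proposition}\label{i-iii}
Let $\Phi$ be as in \textup{(i)}. Then $\Phi(1)$ is a unit, and $x\mapsto\Phi(1)^{-1}\Phi(x)$ satisfies \textup{(iii)}.
\end{proposition}

\begin{proof}
The compact set $X_{\Lz}\cdot\Phi(1)$ contains $I_{\Lz}\cdot\Phi(1)=\Phi(I_{\Kz})$, which is dense by Lemma \ref{dense}. So it contains $1$, and $\Phi(1)$ is a unit. Multiplication by a unit is a homeomorphism that commutes with the action, so we may now assume $\Phi(1)=1$.

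Then $\Phi$ maps $I_{\Kz}$ bijectively onto $I_{\Lz}$. Since $\mfm\mid\mfn$ means $\mfn\in I_{\Kz}\cdot\mfm$, we have $\mfm\mid\mfn$ if and only if $\Phi(\mfm)\mid\Phi(\mfn)$. Now divisibility determines factorization: the primes are the elements with exactly two divisors, and $v_{\mfp}(\mfm)$ is the number of divisors of $\mfm$ whose set of prime divisors is $\{\mfp\}$. Hence $\Phi$ maps $\cP_{\Kz}$ onto $\cP_{\Lz}$, and $v_{\Phi(\mfp)}(\Phi(\mfm))=v_{\mfp}(\mfm)$. So $\Phi(xy)=\Phi(x)\Phi(y)$ holds for $x,y\in I_{\Kz}$, and by density and continuity it holds for all $x,y\in X_{\Kz}$.
\end{proof}

\section{From isomorphism to reciprocity isomorphism}

\begin{notation}
For $\mfp\in\cP$, put $F_{\mfp}=\{\rec(\pi):\pi\text{ a uniformizer of }\Kz_{\mfp}\}$. This is a coset of $\rec(\cO_{\mfp}^*)$ in $\Gab=X^*$.
\end{notation}

\begin{lemma}\label{powers}
An element $\alpha\in\Gab$ lies in $F_{\mfp}$ if and only if the sequence $((\alpha\mfp)^n)_{n\geq1}$ converges in $X$.
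\end{lemma}

\begin{proof}
Let $\varepsilon\in\hO$ have component $0$ at $\mfp$ and $1$ elsewhere. For any uniformizer $\pi$ at $\mfp$, we have $\pi^n\to\varepsilon$ in $\hO$, and
\[
(\alpha\mfp)^n=[\gamma^n,\pi^n],\qquad\text{where }\gamma=\alpha\,\rec(\pi)^{-1}.
\]
If $\alpha\in F_{\mfp}$, we can choose $\pi$ so that $\gamma=e$, and the sequence converges.

Conversely, suppose that it converges, and fix any $\pi$. Since $\Gab$ is profinite, $\gamma^{n!}\to e$. Computing the limit along the exponents $n!$ and $n!+1$ gives $[e,\varepsilon]=[\gamma,\varepsilon]$. So $\gamma=\rec(u)$ for some $u\in\hO^*$ with $u\varepsilon=\varepsilon$, that is, with $u\in\cO_{\mfp}^*$. Hence $\alpha=\rec(u\pi)\in F_{\mfp}$.
\end{proof}

\begin{proposition}\label{iii-iv}
Let $\Phi$ be as in \textup{(iii)}. Then its restrictions $\varphi$ to $I_{\Kz}$ and $\psi$ to $\Gab_{\Kz}$ satisfy \textup{(iv)}, for suitable splits.
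\end{proposition}

\begin{proof}
By Proposition \ref{basic}, $\psi$ is an isomorphism of topological groups onto $\Gab_{\Lz}$. As $\Phi$ is a homeomorphism and $\Phi((\alpha\mfp)^n)=(\psi(\alpha)\varphi(\mfp))^n$, Lemma \ref{powers} gives
\[
\psi(F_{\mfp})=F_{\varphi(\mfp)}\qquad(\mfp\in\cP_{\Kz}).
\]
Equal cosets are cosets of the same subgroup, which proves \eqref{inertia}. Take any split $s_{\Kz}$. For each $\mfp$, the element $\psi(\rec_{\Kz}(s_{\Kz}(\mfp)))\in F_{\varphi(\mfp)}$ is the image under $\rec_{\Lz}$ of a uniformizer at $\varphi(\mfp)$, and we let $s_{\Lz}(\varphi(\mfp))$ be such a uniformizer. Then \eqref{frob} holds for primes, and so for all $\mfm$.
\end{proof}

\section{From reciprocity isomorphism back to isomorphism}

\begin{notation}
Let $\{0,1,\dots,\infty\}$ be the one-point compactification of the additive monoid $\Zz_{\geq0}$, and let $D$ be the compact monoid $\{0,1,\dots,\infty\}^{\cP}$. For $d\in D$, let $N_d$ be the closed subgroup of $\Gab$ generated by the groups $\rec(\cO_{\mfp}^*)$ with $d_{\mfp}=\infty$. Given a split, let $\pi^d\in\hO$ have components $\pi_{\mfp}^{d_{\mfp}}\in\cO_{\mfp}$, where $\pi_{\mfp}^{\infty}=0$.
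\end{notation}

\begin{lemma}\label{quotient}
The homomorphism
\[
\rho\colon\Gab\times D\to X,\qquad(\alpha,d)\mapsto[\alpha,\pi^d],
\]
is a topological quotient map, and $\rho(\alpha,d)=\rho(\alpha',d')$ if and only if $d=d'$ and $\alpha N_d=\alpha'N_d$.
\end{lemma}

\begin{proof}
The homomorphism $d\mapsto\pi^d$ is continuous in each component, and every $\eta\in\hO$ equals $u\pi^d$ for some $u\in\hO^*$ and a unique $d$. So $\rho$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map, and $\rho(\alpha,d)$ determines $d$. By the definition of $X$, $\rho(\alpha,d)=\rho(\alpha',d)$ means that $\alpha=\alpha'\rec(u)$ for some $u\in\hO^*$ with $u\pi^d=\pi^d$. These $u$ form the compact group $\prod_{d_{\mfp}=\infty}\cO_{\mfp}^*$. Its factors generate a dense subgroup, so its image under $\rec$ is $N_d$.
\end{proof}

\begin{proposition}\label{iv-iii}
Condition \textup{(iv)} implies \textup{(iii)}, with $\Phi$ restricting to the given $\varphi$.
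\end{proposition}

\begin{proof}
Form $\rho_{\Kz}$ and $\rho_{\Lz}$ with the given splits. Relabelling the primes by $\varphi$ gives an isomorphism of topological monoids $\varphi_*\colon D_{\Kz}\to D_{\Lz}$, and $\psi(N_d)=N_{\varphi_*(d)}$ by \eqref{inertia}. By Lemma \ref{quotient}, the isomorphism $\psi\times\varphi_*$ therefore carries the fibres of $\rho_{\Kz}$ onto those of $\rho_{\Lz}$, and descends to an isomorphism of topological monoids $\Phi\colon X_{\Kz}\to X_{\Lz}$. Since
\[
\mfm=\rho_{\Kz}\bigl(\rec_{\Kz}(s_{\Kz}(\mfm))^{-1},(v_{\mfp}(\mfm))_{\mfp}\bigr)\qquad(\mfm\in I_{\Kz}),
\]
and likewise for $\Lz$, equation \eqref{frob} gives $\Phi(\mfm)=\varphi(\mfm)$.
\end{proof}

Theorem \ref{THM} is now proved.

\section{Norms are preserved}\label{norms}

Let $N(\mfp)$ be the cardinality of the residue field at $\mfp$, and extend $N$ multiplicatively to $I$. For this supplement we need one more classical fact, a consequence of the Grunwald--Wang theorem (\cite{AT}, Chapter X, Theorem 5) and the existence theorem of class field theory: every continuous character of finite order of $\Kz_{\mfp}^*$ is the restriction of $\chi\circ\rec$ for some continuous character $\chi$ of $\Gab$. The next proposition and the idea of its proof are from \cite{CLMSS}, Proposition 4.1.

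\begin{proposition}\label{norm}
If $\varphi$ and $\psi$ are as in \textup{(iv)}, then $N(\varphi(\mfm))=N(\mfm)$ for all $\mfm\in I_{\Kz}$.
\end{proposition}

\begin{proof}
The continuous characters of finite order of $\Kz_{\mfp}^*\cong\Zz\times\cO_{\mfp}^*$ separate points, so $\rec$ is injective on the compact group $\cO_{\mfp}^*$. Hence \eqref{inertia} gives an isomorphism of profinite groups $\cO_{\mfp}^*\cong\cO_{\varphi(\mfp)}^*$. If $p$ is the residue characteristic at $\mfp$, then $\cO_{\mfp}^*$ is the product of a cyclic group of order $N(\mfp)-1$ and the infinite pro-$p$ group $1+\pi_{\mfp}\cO_{\mfp}$. So it has exactly one infinite Sylow subgroup, and that subgroup has index $N(\mfp)-1$. It follows that $N(\varphi(\mfp))=N(\mfp)$.
\end{proof}

\begin{corollary}
For every orbit equivalence $\Phi\colon X_{\Kz}\to X_{\Lz}$, the map $\varphi(\mfm)=\Phi(1)^{-1}\Phi(\mfm)$ is a norm-preserving monoid isomorphism $I_{\Kz}\to I_{\Lz}$, and $\Phi(\mfm\cdot x)=\varphi(\mfm)\cdot\Phi(x)$ for all $\mfm\in I_{\Kz}$, $x\in X_{\Kz}$. In particular, \textup{(i)--(iii)} are equivalent to their norm-preserving variants.
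\end{corollary}

\begin{proof}
Apply Propositions \ref{i-iii}, \ref{iii-iv} and \ref{norm} in turn. For the last assertion, note that a map $\Phi$ as in (ii) or (iii) is an orbit equivalence, and that the isomorphism $I_{\Kz}\to I_{\Lz}$ which accompanies it is this $\varphi$.
\end{proof}

\end{document}
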